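\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\sQ}{{}^*\Q}
\newcommand{\sZ}{{}^*\Z}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Descent in Subexponential Time]%
      {Descent on Curves and Generalized Fermat Equations\\
       in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a plane curve of bounded degree whose equation has integer
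coefficients of size at most $H$. We combine descent along a tower of
unramified covers with lattice reduction, and show that for every
$\varepsilon>0$ one can find in expected time $O(H^\varepsilon)$ all
rational points of $C$ if its genus is at least $2$, and all integral
points if its genus is at least $1$. The same holds for the primitive
solutions of $AX^p+BY^q=CZ^r$ when the signature is hyperbolic and
$p$, $q$, $r$ are not pairwise coprime. We assume Vojta's truncated
height inequality over $\Q$ and the generalized Riemann hypothesis,
proofs of which have recently been announced.
\end{abstract}
\maketitle

%======================================================================

\section{Introduction}

Let $F\in\Z[x,y]$ be absolutely irreducible of degree at most $d$, with
coefficients bounded in absolute value by $H\ge 2$, and let $g$ be the
geometric genus of
\[
C : F(x,y)=0.
\]
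The hyperelliptic curves $y^2=f(x)$ are the most studied examples. By the
theorems of Faltings and Siegel, $C$ has finitely many rational points if
$g\ge2$ and finitely many integral points if $g\ge 1$. We are concerned
with the cost of finding them.

In practice the first tool is descent: the points of $C$ are lifted to
finitely many twists of an unramified cover, and the twists are computed
from class groups and units. Examples are the towers of $2$-covers of Bruin
and Flynn \cite{BF}, the two-cover descent of Bruin and Stoll \cite{BS},
and the partial descent of Siksek and Stoll \cite{SS}. Bhargava \cite{Bh}
showed that two-cover descent settles most hyperelliptic curves of large
genus. None of these methods is known to succeed on every curve; see
\cite{St} for what is conjectured.

A bound for the size of the points is supplied by the following case of
Vojta's conjecture \cite{Vo}.

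\medskip
\noindent{\bf (V)} {\em Let $W$ be a smooth projective geometrically
irreducible variety over $\Q$ and $E$ a simple normal crossings divisor
on $W$, with fixed integral models. Let $A$ be an ample divisor and let
$\varepsilon>0$. Then all $P\in W(\Q)$ outside some proper closed subset
satisfy}
\[
h_{K_W+E}(P)\le \sum_{p\,:\,(P\bmod p)\in E}\log p+\varepsilon h_A(P)+O(1).
\]

\noindent A proof of this inequality was announced in 2026; see
\cite[Section 3]{Ten} and \cite{Bou}, where it is applied. A proof of the
generalized Riemann hypothesis has also been announced; see
\cite[Section 1.3]{Yap}. We have not checked these proofs, and we keep (V)
and GRH (for Hecke $L$-functions) as hypotheses.

It follows from (V) that the points we want have multiplicative height
$H^{O(1)}$. A search therefore finds them in time $H^{O(1)}$, which is
exponential in the length of the input. This is the order of growth asked
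for in Smale's fifth problem \cite{Sm}. We know of no algorithm in the
literature that does better than a fixed power of $H$ on all curves of
genus $2$, even under (V) and GRH. We shall prove that descent does better
on every curve. By an \emph{algorithm} we mean a probabilistic algorithm
whose output is always correct; time is measured in bit operations.

\begin{thm}\label{thm:main}
Assume {\rm (V)} and GRH. For every $d$ and every $\varepsilon>0$ there is
an algorithm which, given $F$ as above, finds in expected time
$O(H^\varepsilon)$
\begin{enumerate}
\item[(i)] all solutions of $F(x,y)=0$ in $\Q^2$, if $g\ge2$;
\item[(ii)] all solutions of $F(x,y)=0$ in $\Z^2$, if $g\ge1$.
\end{enumerate}
\end{thm}

Nothing is assumed about the rank or the Tate--Shafarevich group of the
Jacobian, and no Mordell--Weil generators are needed.

The method also applies to the generalized Fermat equation
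\begin{equation}\label{eqn:gfe}
AX^p+BY^q=CZ^r,\qquad \chi=\frac1p+\frac1q+\frac1r<1,
\end{equation}
where $A$, $B$, $C$ are non-zero integers. We call a solution
\emph{primitive} if $X$, $Y$, $Z$ are non-zero integers with
$\gcd(X,Y,Z)=1$. Darmon and Granville \cite{DG} showed that there are
finitely many. Most later work has $A=B=C=1$. For these coefficients the
signature $(3,4,5)$ was solved in \cite{SS}, and a proof of Beal's
conjecture has now been announced (see \cite[Section 1.3]{Ch}). We allow
the coefficients to vary.

\begin{thm}\label{thm:gfe}
Assume {\rm (V)} and GRH. Let $p$, $q$, $r\ge 2$ be integers with $\chi<1$
that are not pairwise coprime. For every $\varepsilon>0$ there is an
algorithm which, given $A$, $B$, $C$, finds all primitive solutions of
\eqref{eqn:gfe} in expected time $O(|ABC|^\varepsilon)$.
\end{thm}

The proof runs as follows. Halving a point $P$ of $C$ repeatedly in the
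Jacobian gives $m$ algebraic numbers $w_1,\dots,w_m$, each of logarithmic
height $O(\log H)$ with a constant independent of $m$. They lie in a field
$M$ of bounded degree that ramifies only at the bad primes; this field
plays the part of the twist. There are $H^{o(1)}$ possible fields, and they
can be listed in time $H^{o(1)}$. Once $M$ is known, lattice reduction
finds a linear relation among the $2^m$ products of the $w_i$ from the
class of $P$ modulo an integer of size only $H^{O(m/2^m)}$. This relation
determines $P$ up to boundedly many choices. We then take $m$ large.

The construction of the relation is the determinant method of Bombieri and
Pila \cite{BP} and Heath-Brown \cite{HB}, in the algorithmic form due to
Coppersmith \cite{Co} and Elkies \cite{El}. That covers shorten a search is
well known in practice, see for example \cite{Fi}. Ellenberg, Lawrence and
Venkatesh \cite{ELV} combined unramified covers with the determinant method
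in order to count points on a fixed variety. Our bound for the number of
fields is a well-known conjecture (see \cite{PTW}). We need it only as a
tool, and we deduce it from (V) using McKinnon's idea \cite{McK} that
Vojta's inequality on a product forces points to repel each other.

The theorems have limits. For each $d$ and $\varepsilon$ the algorithm is a
single finite program, but we obtain it by a compactness argument and do
not exhibit it. We do not treat rational points in genus $1$, where no
height bound is known, or pairwise coprime signatures such as $(3,4,5)$.
Nor do we prove that a curve without rational points has an empty Selmer
set.

%======================================================================

\section{Two Consequences of Vojta's Inequality}\label{S:vojta}

We shall argue with sequences of counterexamples; a similar device is used
in \cite{Bou}. Fix a non-principal ultrafilter on the natural numbers and a
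sequence $H=(H_i)$ of integers tending to infinity. Write $\sZ$, $\sQ$,
${}^*\Qbar$ for the ultrapowers. A statement about sequences is said to
hold if it holds for a set of indices in the ultrafilter, and a set given
by a sequence of sets is called \emph{internal}. We shall use countable
saturation: countably many internal sets have a common element if any
finitely many of them do.

A finite extension of $\sQ$ is a sequence of number fields of constant
degree. Its places and integers, and the absolute logarithmic height $h$,
are taken term by term. Absolute values extend the usual ones on $\Q$, and
in a sum $\sum_v$ over the places of $M$ each term carries the weight
$[M_v:\Q_v]/[M:\Q]$. Implied constants are ordinary real numbers, and
$t=o(\log H)$ means that $|t|\le c\log H$ for every real $c>0$. The words
`finitely generated' and `variety' have their ordinary meaning.

Call $\alpha\in{}^*\Qbar$ \emph{moderate} if it is algebraic over $\sQ$ and
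$h(\alpha)=O(\log H)$. By the usual height inequalities, the moderate
elements form an algebraically closed field $\Omega$. We put
$\Omega_0=\Omega\cap\sQ$.

Since $\Q$ is algebraically closed in $\sQ$, a finitely generated subfield
$\cF\subset\sQ$ is the function field of a smooth projective geometrically
irreducible variety $W$ over $\Q$. The inclusion $\cF\subset\sQ$ is a point
$P\in W(\sQ)$ that lies on no proper closed subset defined over $\Q$. So
(V) applies to $P$ for every real $\varepsilon>0$. If
$\cF\subset\Omega_0$, then $h_A(P)=O(\log H)$, and we obtain
\begin{equation}\label{eqn:V}
h_{K_W+E}(P)\le\sum_{p\,:\,(P\bmod p)\in E}\log p+o(\log H).
\end{equation}

The first consequence is standard.

\begin{lem}\label{lem:height}
Assume {\rm (V)}. Let $F\in\sZ[x,y]$ be absolutely irreducible of degree at
most $d$ and genus $g$, with coefficients bounded by $H$. Let
$(x,y)\in\sQ^2$ be a zero of $F$. If $g\ge2$, or if $g\ge 1$ and
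$x\in\sZ$, then $x$ and $y$ are moderate.
\end{lem}

\begin{proof}
Let $b$ be the vector of coefficients and $L=\Q(b)$. As $y$ is algebraic
over $L(x)$, we may suppose that $x$ is transcendental over $L$. Choose a
smooth projective model $W$ of $L(x,y)$ on which $(1:b)$ defines a morphism
$\pi$ to projective space and $x$ defines a morphism to $\PP^1$. If $g\ge2$
put $E=0$. Otherwise let $E$ be the reduced polar divisor of $x$, which we
may take to have simple normal crossings. In both cases the sum over primes
in (V) is $O(1)$, and $K_W+E$ has positive degree on the generic fibre of
$W\to\pi(W)$. Hence $K_W+E+c\,\pi^*\OO(1)$ is big for some integer $c>0$,
and so
\[
\delta\, h_A(P)\le h_{K_W+E}(P)+c\log H+O(1)
\]
for some real $\delta>0$. Now (V) with $\varepsilon=\delta/2$ gives
$h_A(P)=O(\log H)$.
\end{proof}

The second consequence allows a different system of coordinates at each
place. Let $\cF\subset\Omega_0$ be finitely generated of transcendence
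degree $e$, let $\cM\subset\Omega$ be a finite extension of $\cF$, and let
$M$ be the compositum of $\cM$ and $\sQ$. Let $\Phi\subset\cM^\times$ be a
finite set. Let $S$ be a sequence of finite sets of primes that contains
the primes ramified in $M$ and the primes above which some element of
$\Phi$ is not integral. Fix a non-zero $e$-form $\omega$ of $\cM/\Q$. For
$\varphi\in\Phi^e$ write $d\varphi=d\varphi_1\wedge\dots\wedge d\varphi_e$
and $\dlog\varphi=d\varphi/(\varphi_1\cdots\varphi_e)$. For a place $v$ of
$M$ put
\[
\mu_v=\begin{cases}
\max_{\varphi}|\dlog\varphi/\omega|_v
   &\text{if $v$ is infinite or lies above $S$,}\\
\max_{\varphi}|d\varphi/\omega|_v&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:forms}
Assume {\rm (V)}. Then
$\sum_v\log\mu_v\le\sum_{p\in S}\log p+o(\log H)$.
\end{lem}

\begin{proof}
Choose a smooth projective model $W$ of $\cF$ on which, for each element of
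$\Phi$, the coefficients of its characteristic polynomial over $\cF$ define
a morphism to projective space. Let $\pi:\tilde W\to W$ be the
normalization of $W$ in $\cM$. The closure of the graph of an element of
$\Phi$ is finite and birational over $\tilde W$, so each element of $\Phi$
is a morphism $\tilde W\to\PP^1$. After blowing up $W$, there is a simple
normal crossings divisor $E$ outside which $\pi$ is \'etale and the
elements of $\Phi$ are units. Let $\tilde E$ be the reduced preimage of
$E$, and let $\cL=\pi^*\OO(K_W+E)$.

In codimension one we have $\cL=\OO(K_{\tilde W}+\tilde E)$. As $\tilde W$
is normal, it follows that each $\dlog\varphi$ is a regular section of
$\cL$. It also follows that, on the open set $U$ where no element of $\Phi$
has a pole, each $d\varphi$ is a section of $\cL$ that vanishes on
$\tilde E$. All this spreads out over $\Z[1/N_0]$ for some ordinary integer
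$N_0$. Give $\cL$ the model metric at the places not dividing $N_0\infty$,
and any continuous, respectively model, metric at the infinite and the
remaining finite places.

Let $\tilde P\in\tilde W(M)$ be the point given by $\cM\subset M$, lying
over $P\in W(\sQ)$. At $\tilde P$ we have $\|\dlog\varphi\|_v\le c_v$,
where $c_v=O(1)$, and $c_v=1$ for $v\nmid N_0\infty$. If $v$ lies above a
prime $p\notin S$, then the $\varphi_i$ are integral at $v$, so also
$\|d\varphi\|_v\le c_v$. Suppose in addition that $p\nmid N_0$ and
$(P\bmod p)\in E$. Then $\tilde P$ reduces into $U\cap\tilde E$, so
$\|d\varphi\|_v<1$. Since $v$ is unramified, this means that
$\|d\varphi\|_v\le 1/p$. Finally
$-\sum_v\log\|\omega\|_v=h_{K_W+E}(P)+O(1)$. Therefore
\[
\sum_v\log\mu_v\le h_{K_W+E}(P)
   -\sum_{p\notin S,\ (P\bmod p)\in E}\log p+O(1),
\]
and the lemma follows from \eqref{eqn:V}.
\end{proof}

%======================================================================

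\section{Counting Twists}\label{S:count}

We say that a number field is \emph{unramified outside $R$} if every prime
that ramifies in it divides $R$.

\begin{prop}\label{prop:count}
Assume {\rm (V)}. For every $n$ and every $\varepsilon>0$, there are
$O(R^\varepsilon)$ number fields of degree $n$ unramified outside $R$.
\end{prop}

The proof takes up this section. Suppose that the statement fails for some
$n\ge2$. Then there are a real $\delta\in(0,1)$ and a sequence $H\to\infty$
with at least $H^\delta$ non-isomorphic fields $K$ of degree $n$ unramified
outside $H$. Their discriminants are $O(H^n)$. Order the complex embeddings
of each $K$, and use their real and imaginary parts to regard $\OO_K$ as a
lattice in $\R^n$. Its non-zero vectors have supremum norm $|z|\ge 1/2$.
After decreasing $\delta$, we may suppose that all the fields have the same
signature, and that all the covolumes lie in an interval
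$[\Delta,2\Delta]$, where $1\ll\Delta\ll H^{n/2}$.

We shall find a box that contains generators of many of the fields,
although it is too small for any one lattice. Lemma~\ref{lem:forms} will
show that this is impossible.

\subsection*{Choosing a box}

Put $\gamma=\delta/(4n)$ and $X=H^{n+1}$, and let $\eta$ be a power of $2$
with $X^{n-1}\eta\asymp\Delta H^{-\delta/2}$. Then $H^\gamma\eta<1/4$. For
$\theta\in[0,1]^{n-1}$ let
\[
B=\{(z',z_n)\in\R^{n-1}\times\R :
      |z'|\le X,\ |z_n-\theta\cdot z'|\le\eta\}.
\]
A non-zero $z\in\OO_K$ can lie in $H^\gamma B$ only if
$|z|\ll|z'|\le H^\gamma X$, and it then does so for a set of $\theta$ of
measure $O(H^\gamma\eta/|z|)$. For $T\ge1/2$ there are
$O(T^n/\Delta+T^{n-1})$ points of $\OO_K$ with $|z|\le T$. Summing over
dyadic ranges and using $X\gg\Delta\log H$, we see that the mean over
$\theta$ of the number of non-zero points of $\OO_K$ in $H^\gamma B$ is
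\[
\ll H^{n\gamma}X^{n-1}\eta/\Delta\ll H^{-\delta/4}.
\]
So there is a $\theta$ for which at least half of the lattices have no such
point. We discard the other fields. Moving the coordinates of $\theta$ by
at most $\eta/X$, we make them rational and moderate. If $|\cdot|_B$
denotes the norm with unit ball $B$, we then still have
\begin{equation}\label{eqn:long}
|\xi|_B\ge H^{\gamma/2}\qquad\text{for all non-zero $\xi\in\OO_K$.}
\end{equation}

Let $X'=H^{n+2}$. The last successive minimum of $\OO_K$ is $O(\Delta)$,
and the elements that do not generate $K$ lie in $O(1)$ proper subspaces.
Hence the cube $|z|\le X'$ contains $\gg X'^n/\Delta$ integral generators
of each $K$. The cube is covered by $O(X'^n/(X^{n-1}\eta))$ translates of
$B$ with moderate rational centres. One of these translates therefore
contains
\[
\gg H^\delta X^{n-1}\eta/\Delta\gg H^{\delta/2}
\]
generators, counted over all the fields. Their minimal polynomials form an
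infinite internal set $\cA$ of monic polynomials. We identify a polynomial
with its coefficient vector, so that $\cA\subset\Aff^n(\Omega_0)$.

Expressing real and imaginary parts in terms of complex conjugates, we
obtain affine linear forms $\lambda_1,\dots,\lambda_n$ with coefficients in
$\Omega_0(\sqrt{-1})$ that have the following two properties. The ordered
vector $a$ of complex roots of any $f\in\cA$ satisfies
$\max_i|\lambda_i(a)|\le1$. If $\xi\in K$ is identified with its ordered
vector of conjugates, then $|\xi|_B=\max_i|\lambda_i'(\xi)|$. Here and
below, $\psi'$ is the linear part of an affine form $\psi$.

\subsection*{Choosing independent points}

The Zariski closure of $\cA$ over the field $\Omega_0$ has an irreducible
component $Y$ of dimension $k\ge1$. The set $\cA\cap Y$ is dense in $Y$, so
$Y$ is geometrically irreducible. Let $L\subset\Omega_0$ be a finitely
generated field such that $Y$ is defined over $L$ and the $\lambda_i$ are
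defined over $L(\sqrt{-1})$. Let $c_1,\dots,c_s$ be a transcendence basis
of $L$. Let $S$ consist of the primes that divide $n!\,H$, or the
denominator of some $c_i$, or the denominator of a coefficient of some
$\lambda_i$. There is a real $c_0$ with
\begin{equation}\label{eqn:base}
\sum_{p\in S}\log p+\sum_{i=1}^s h(c_i)\le c_0\log H.
\end{equation}

Now fix an integer $N>2c_0/\gamma$. By density and countable saturation we
can choose $f_1,\dots,f_N\in\cA\cap Y$ so that $f_j$ is a generic point of
$Y$ over $L(f_1,\dots,f_{j-1})$. The field $\cF=L(f_1,\dots,f_N)$ has
transcendence degree $s+Nk$. Let $a_j\in\Omega^n$ be the vector of roots of
$f_j$. Let $\cM$ be generated over $\cF$ by all the $a_j$ and the
$(2\cdot n!)$-th roots of unity, and let $M$ be the compositum of $\cM$ and
$\sQ$. Then $M$ ramifies only at primes of $S$. The point is that $S$ does
not grow with $N$.

Embed the field $K_j=\sQ[T]/(f_j)$ in $M^n$ by $T\mapsto a_j$. The map from
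roots to coefficients is \'etale at $a_j$, and a tangent vector $u$ at
$f_j$, viewed as a polynomial of degree less than $n$, corresponds to the
tangent vector
\[
\Bigl(-u(a_{j,i})\Big/\frac{df_j}{dT}(a_{j,i})\Bigr)_{1\le i\le n}
\]
at $a_j$. Thus the $\sQ$-rational tangent vectors at $f_j$ correspond to
the elements of $K_j$, and the tangent space of $Y$ at $f_j$ corresponds to
a $k$-dimensional subspace $U_j\subset K_j$. Let
$\xi_{j,1},\dots,\xi_{j,k}$ be a $\sZ$-basis of $U_j\cap\OO_{K_j}$, and let
$\Xi_j\in\bigwedge^kM^n$ be its wedge product.

\subsection*{The local norms}

Let $\Psi$ be the finite set of affine forms in $z_1,\dots,z_n$ obtained by
permuting the variables in the $\lambda_i$, in their complex conjugates,
and in the forms $\sum_{i=1}^e\zeta^iz_i$ with $1\le e\le n$ and
$\zeta^e=1$. For each $j$ and each place $v$ of $M$, we choose
$\psi_1,\dots,\psi_n\in\Psi$ and radii $t_1,\dots,t_n$ with
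\begin{equation}\label{eqn:radii}
|\psi_i(a_j)|_v\le t_i,
\end{equation}
and we give $M_v^n$ the norm $\max_i|\psi'_i(z)|_v/t_i$. There are three
cases.

\begin{enumerate}
\item[(a)] If $v$ is infinite, we take the suitably permuted and conjugated
$\lambda_i$, with radii $1$. The norm restricts to $|\cdot|_B$ on $K_j$.

\item[(b)] Suppose that $v$ lies above a prime $p>n$ that ramifies in
$K_j$. The ramification is tame, so over the maximal unramified extension
of $\Q_p$ the algebra $K_j$ is a product of fields generated by roots
$\varpi$ of $\varpi^e=p$. For such a factor, number the corresponding
coordinates so that $z_i$ belongs to $\varpi\mapsto\zeta_e^i\varpi$, where
$\zeta_e$ has order $e$. For $0\le l<e$, the form
$\sum_i\zeta_e^{-li}z_i$ takes the value $e\,u_l\varpi^l$ on
$u_0+u_1\varpi+\dots+u_{e-1}\varpi^{e-1}$. We take these forms, with radii
$p^{-l/e}$. The unit ball is then exactly $\OO_{K_j}\otimes\OO_v$.

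\item[(c)] At every other place we take the coordinates, with radii $1$.
The unit ball is $\OO_{K_j}\otimes\OO_v$ if $v$ lies above a prime $p>n$.
If $p\le n$, it contains $\OO_{K_j}\otimes\OO_v$ and is contained in a
bounded multiple of it, because the $p$-adic valuation of the discriminant
is bounded in terms of $n$.
\end{enumerate}

Let $\|\Xi_j\|_v$ be the maximum of
\[
\bigl|\det\bigl(\psi'_i(\xi_{j,l})\bigr)_{i\in I,\,1\le l\le k}\bigr|_v
\Big/\prod_{i\in I}t_i
\]
over the subsets $I\subset\{1,\dots,n\}$ of size $k$. The lattice
$U_j\cap\OO_{K_j}$ is primitive in $\OO_{K_j}$. So $\|\Xi_j\|_v=1$ above
the primes $p>n$, and $\|\Xi_j\|_v\gg1$ above the primes $p\le n$. At an
infinite place, $\|\Xi_j\|_v$ is comparable to the covolume of
$U_j\cap\OO_{K_j}$ for the norm $|\cdot|_B$. By \eqref{eqn:long} and
Minkowski's theorem this is $\gg H^{k\gamma/2}$. Hence
\begin{equation}\label{eqn:Xi}
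\sum_v\log\|\Xi_j\|_v\ge\tfrac12\gamma\log H-O(1).
\end{equation}

\subsection*{The contradiction}

We apply Lemma~\ref{lem:forms}, with $\Phi$ the set of the $c_i$ and of the
non-zero $\psi(a_j)$ for $\psi\in\Psi$ and $1\le j\le N$. We take
\[
\omega=dc_1\wedge\dots\wedge dc_s\wedge\omega_1\wedge\dots\wedge\omega_N,
\]
where $\omega_j$ is the wedge product of the differentials of a
transcendence basis of $L(f_j)/L$. Modulo the $dc_i$, the differential of
$\psi(a_j)$ is the restriction of $\psi'$ to $U_j\otimes M$. In particular,
a form with $\psi(a_j)=0$ occurs only in determinants that vanish. Consider
a tuple $\varphi$ made up of $c_1,\dots,c_s$ and, for each $j$, of $k$
elements $\psi_{j,i}(a_j)$. Then
\[
\frac{d\varphi}{\omega}
 =\pm\prod_{j=1}^N
   \frac{\det\bigl(\psi'_{j,i}(\xi_{j,l})\bigr)_{i,l}}{\omega_j(\Xi_j)}.
\]
By \eqref{eqn:radii}, and because all radii are $1$ at the finite places
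outside $S$, it follows that for every $v$
\[
\mu_v\ge\prod_{i=1}^s\min\bigl(1,|c_i|_v^{-1}\bigr)
        \prod_{j=1}^N\frac{\|\Xi_j\|_v}{|\omega_j(\Xi_j)|_v}.
\]
We take logarithms and sum over $v$. The numbers
$\omega_j(\Xi_j)\in M^\times$ drop out by the product formula. From
Lemma~\ref{lem:forms}, \eqref{eqn:base} and \eqref{eqn:Xi} we obtain
\[
\tfrac12N\gamma\log H\le c_0\log H+o(\log H).
\]
This contradicts the choice of $N$, and Proposition~\ref{prop:count} is
proved.

%======================================================================

\section{Computing Twists and Their Points}\label{S:compute}

In this section all numbers are ordinary ones. A number field is given by a
defining polynomial and an integral basis.

We need the following results. Integers $R$ can be factored in expected
time $R^{o(1)}$ \cite{LP}. The ring of integers of a number field can be
computed in polynomial time when the ramified primes are known \cite{BL}.
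Under GRH, the class group of a field $K$ with discriminant $D_K$ is
generated by the primes of norm at most $12\log^2|D_K|$ \cite{Ba}. Under
GRH, and for $K$ of bounded degree, generators of the $T$-unit group for a
finite set $T$ containing these primes can be computed, as power products,
in expected time $|D_K|^{o(1)}$ times a polynomial in the length of the
input \cite{BPW}.

\begin{lem}\label{lem:list}
Assume {\rm (V)} and GRH, and fix $n$ and a prime $\ell$. Let $R$ be a
positive multiple of $\ell$. Let $K$ be a field of degree at most $n$ that
is unramified outside $R$ and contains the $\ell$-th roots of unity. Then
the cyclic extensions of $K$ of degree $\ell$ that are unramified outside
$R$ can be listed, each with a description of length $O(\log R)$, in
expected time $R^{o(1)}$ times a polynomial in the length of the input.
\end{lem}

\begin{proof}
Factor $R$. Let $T$ consist of the primes of $K$ that divide $R$ or have
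norm at most $12\log^2|D_K|$. Compute generators of the $T$-unit group
$\OO_T^\times$, starting again if this takes more than twice the bound for
the expected time. The $T$-class group is trivial. By Kummer theory, the
extensions we want are therefore the fields $K(\beta^{1/\ell})$, where
$\beta$ runs through the non-trivial classes of
$\OO_T^\times/(\OO_T^\times)^\ell$ whose valuations at the primes not
dividing $R$ are multiples of $\ell$. We find a basis of this subspace by
linear algebra. The subspace has $R^{o(1)}$ elements, by
Proposition~\ref{prop:count}. For each of them, we reduce the exponents of
the power product modulo $\ell$, multiply out, and compute the ring of
integers of $K(\beta^{1/\ell})$. Its discriminant is $R^{O(1)}$, so lattice
reduction \cite{LLL} gives a description of length $O(\log R)$.
\end{proof}

\subsection*{Searching on a twist}

The next step needs no hypotheses. Fix positive integers $s$, $n$, $m$,
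$\kappa$ and polynomials $G_1,\dots,G_m\in\Z[b_1,\dots,b_s,x,w]$. Let
$b\in\Z^s$ and $H=\max(2,|b|)$, and let $M$ be a number field of degree $n$
with $|D_M|^{1/n}\le H^\kappa$. We call $x_0\in\Q$ \emph{good} for $(b,M)$
if there are $w_1,\dots,w_m\in M$ such that
\begin{enumerate}
\item[(G1)] $x_0,w_1,\dots,w_m$ all have height $h\le\kappa\log H$;
\item[(G2)] $w_i$ is a simple root of $G_i(b,x_0,w)$;
\item[(G3)] if $W_i\in M[[x-x_0]]$ is the solution of $G_i(b,x,W_i)=0$ with
constant term $w_i$, then the $2^m$ products $W_I=\prod_{i\in I}W_i$, for
$I\subset\{1,\dots,m\}$, are linearly independent over $M$.
\end{enumerate}

\begin{prop}\label{prop:search}
Let $\tau=2(m+1)\kappa/(2^m-1)$. There is a deterministic algorithm which,
given $b$ and a description of $M$ of length $O(\log H)$, runs in time
$H^\tau(\log H)^{O(1)}$ and outputs a list of rational numbers of length
$O(\log H)$. If $H$ is large enough in terms of the fixed data, the list
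contains every good $x_0$.
\end{prop}

\begin{proof}
Put $D=2^m$. The algorithm runs through the following choices: a prime
$p\le(\log H)^2$; an integer $0\le a<q$, where $q$ is the least power of
$p$ with $q\ge H^\tau$; and residues $\bar w_1,\dots,\bar w_m\in\OO_M/p$
such that $G_i(b,a,\bar w_i)=0$ and $(\partial G_i/\partial w)(b,a,\bar w_i)$
is invertible. There are $H^\tau(\log H)^{O(1)}$ choices. We show how to
treat each in time $(\log H)^{O(1)}$.

By Hensel's Lemma there is a unique $V_i\in(\OO_M\otimes\Z_p)[[t]]$ with
$G_i(b,a+t,V_i)=0$ whose constant term reduces to $\bar w_i$. Put
$V_I=\prod_{i\in I}V_i$, and let
\[
\Lambda=\Bigl\{(u_I)\in\OO_M^{D} :
   \sum_Iu_IV_I(qt)\equiv0\pmod{q^D}\Bigr\}.
\]
The coefficient of $t^j$ imposes a congruence modulo $q^{D-j}$ for $j<D$,
and no condition for $j\ge D$. So $\Lambda$ is computable, and its index in
$\OO_M^D$ is at most $q^{nD(D+1)/2}$. Its rank is the constant $nD$.
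Lattice reduction therefore finds a non-zero $(u_I)\in\Lambda$ such that
all conjugates of all the $u_I$ are
\[
\ll|D_M|^{1/(2n)}q^{(D+1)/2}\le H^{\kappa/2}q^{(D+1)/2}.
\]
Next we take successive resultants with the $G_i(b,x,w_i)$ to eliminate the
variables $w_1,\dots,w_m$ from $z-\sum_Iu_I\prod_{i\in I}w_i$. Each
$G_i(b,x,w)$ has positive degree in $w$, so the result is a non-zero
polynomial in $M[x,z]$. We write it as $z^eQ(x,z)$ with $Q(x,0)\ne0$, and
output the rational roots of $Q(x,0)$.

Now let $x_0$ be good. Consider the primes above which one of
$x_0,w_1,\dots,w_m$ is not integral, or one of the non-zero numbers
$(\partial G_i/\partial w)(b,x_0,w_i)$ is not a unit. Their product is
$H^{O(1)}$. So for large $H$ some $p\le(\log H)^2$ is not among them. Take
this $p$, together with $a\equiv x_0\pmod q$ and $\bar w_i=w_i\bmod p$.
Then $V_i(x_0-a)=w_i$, by the uniqueness in Hensel's Lemma. It follows that
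\[
z_0=\sum_Iu_I\prod_{i\in I}w_i\in M
\]
is divisible by $q^D$ in $\OO_M\otimes\Z_p$. If $z_0\ne0$, then by (G1)
\[
D\log q\le h(z_0)\le\tfrac12(D+1)\log q+(m+\tfrac12)\kappa\log H+O(1).
\]
This is false for large $H$, since
$\frac12(D-1)\log q\ge(m+1)\kappa\log H$. Hence $z_0=0$.

The power series $Z=\sum_Iu_IW_I$ satisfies $Z^eQ(x,Z)=0$, and it is
non-zero by (G3). So $Q(x,Z)=0$. The constant term of $Z$ is $z_0=0$, and
therefore $Q(x_0,0)=0$. Thus $x_0$ is in the list.
\end{proof}

%======================================================================

\section{Descent on Curves}\label{S:main}

In this section we prove Theorem~\ref{thm:main}. Fix $d$ and $\varepsilon$.
We identify $F$ with its coefficient vector $b\in\Z^s$ and put
$H=\max(2,|b|)$. By a \emph{procedure} we mean a probabilistic program
that, on input $b$, runs in expected time $O(H^\varepsilon)$ and outputs a
list of rational numbers of length $O(\log H)$. It \emph{catches} the pair
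$(b,x)$ if $x$ is always in this list.

We claim that there are finitely many procedures which between them catch
every pair $(b,x)$ such that $x$ is the first coordinate of a solution as
in (i) or (ii). The theorem follows from this: we run all these procedures,
and for each $x$ in their output we find the rational roots $y$ of the
non-zero polynomial $F(x,y)$.

Suppose the claim is false. There are only countably many procedures, so we
can choose pairs $(b_i,x_i)$ such that $(b_i,x_i)$ is caught by none of the
first $i$. A single pair is caught by a procedure with constant output, and
each $b$ occurs in only finitely many pairs. Hence $H_i\to\infty$. We pass
to the notation of Section~\ref{S:vojta}, so that $b\in\sZ^s$ and
$x\in\sQ$. By Lemma~\ref{lem:height}, $x$ is moderate. To reach a
contradiction, it is enough to give one procedure that catches $(b_i,x_i)$
for a set of indices in the ultrafilter.

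Let $L=\Q(b)$. If $x$ is algebraic over $L$, it is a root of a non-zero
polynomial whose coefficients are fixed integer polynomials in $b$, and we
simply output the rational roots of that polynomial. So we may suppose that
$x$ is transcendental over $L$.

\subsection*{The tower}

Let $Y/L$ be the smooth projective model of $F=0$, of genus $g\ge1$. Our
solution is a point $P\in Y(\Omega_0)$ that is generic over $L$. Let $J$ be
the Jacobian of $Y$. Choose a finite extension $L_1\subset\Omega$ of $L$
over which $Y$ has a point and $J[2]$ is rational, and let $K$ be the
compositum of $L_1$ and $\sQ$. Use the point to embed $Y$ in $J$, and fix a
projectively normal embedding of $J$ by a symmetric line bundle. Choose
points $P_i\in J(\Omega)$ with
\[
P_0=P,\qquad 2P_i=P_{i-1}\quad(i\ge1).
\]
We need three facts about them.

\smallskip
\emph{Heights.} Multiplication by $2$ is given by quartic forms over $L_1$
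with no common zero on $J$. The Nullstellensatz identities that express
this have coefficients in $L_1$, which are moderate. So there is a real $c$
with $4h(Q)\le h(2Q)+c\log H$ for all $Q\in J(\Omega)$. By induction,
\begin{equation}\label{eqn:uniform}
h(P_i)\le\max\bigl(h(P_0),c\log H\bigr)\qquad\text{for all $i$.}
\end{equation}

\emph{Fields.} There is an integer polynomial $\rho$ with even coefficients
and $\rho(b)\ne0$, such that $L_1$ extends to a finite \'etale algebra over
$\Z[b,1/\rho(b)]$ over which $J$ extends to an abelian scheme. Put
$R=|\rho(b)|$. Then $K$ is unramified outside $R$, and $J/K$ has good
reduction outside $R$. As $J[2]$ is rational, $K(P_i)/K(P_{i-1})$ is Galois
with group contained in $J[2]$, and it is unramified outside $R$. So
$M=K(P_m)$ is obtained from $K$ by at most $2gm$ successive quadratic
extensions unramified outside $R$. Wild ramification occurs only at primes
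bounded in terms of the degree $n$ of $M$. Hence $|D_M|^{1/n}=O(R)$, and so
\begin{equation}\label{eqn:rd}
|D_M|^{1/n}\le HR\qquad\text{for every $m$.}
\end{equation}

\emph{Independence.} Let $\bar L$ be the algebraic closure of $L$ in
$\Omega$, and put $\cE_i=\bar L(P_i)$. The pull-back of $Y$ under
multiplication by $2^i$ is geometrically connected, so
$[\cE_i:\cE_{i-1}]=2^{2g}>1$. We can therefore choose a ratio $w_i$ of two
projective coordinates of $P_i$ with $w_i\notin\cE_{i-1}$. By induction on
$m$, the products $w_I=\prod_{i\in I}w_i$ for $I\subset\{1,\dots,m\}$ are
linearly independent over $\bar L$. Let $\partial=d/dx$ be the derivation
of $\cE_m$ with field of constants $\bar L$. It follows that
\begin{equation}\label{eqn:wronskian}
\det\bigl(\partial^jw_I\bigr)_{0\le j<2^m,\ I}\ne0.
\end{equation}

\subsection*{The procedure}

By \eqref{eqn:uniform} and \eqref{eqn:rd} there is an integer $\kappa$,
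\emph{independent of $m$}, such that $h(x)$, all the $h(w_i)$ and
$\log|D_M|^{1/n}$ are at most $\kappa\log H$. We now choose $m$ so large
that
\[
\tau=\frac{2(m+1)\kappa}{2^m-1}<\varepsilon.
\]
Let $G_i$ be an integer polynomial that gives, on substituting $b$, the
minimal polynomial of $w_i$ over $L(x)$ with denominators cleared. Then
(G1) and (G2) hold with $x_0=x$. The $j$-th coefficient of the series $W_I$
is $\partial^jw_I/j!$. So by \eqref{eqn:wronskian} the first $2^m$
coefficients of the $W_I$ form an invertible matrix, and (G3) holds too.
Thus $x_i$ is good for $(b_i,M_i)$ for a set of indices in the ultrafilter.

Fix an integer polynomial $G_0$ such that $G_0(b,w)$ is the minimal
polynomial of a primitive element of $L_1/L$, with denominators cleared. We
may suppose that $\rho$ was chosen to be a multiple of the leading
coefficient and of the discriminant of $G_0$. The procedure is as follows.
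\begin{enumerate}
\item Compute $R=|\rho(b)|$, and stop if $R=0$. Factor $G_0(b,w)$ over
$\Q$, and form the field defined by each irreducible factor.
\item Using Lemma~\ref{lem:list}, list all fields that are obtained from
these by at most $2gm$ successive quadratic extensions unramified
outside~$R$.
\item Apply Proposition~\ref{prop:search} to each listed field $M$ that has
degree $n$ and satisfies $|D_M|^{1/n}\le H^\kappa$.
\end{enumerate}
Since $R=H^{O(1)}$, the first two steps take expected time $H^{o(1)}$ and
produce $H^{o(1)}$ fields. The total expected time is
$H^{\tau+o(1)}=O(H^\varepsilon)$ on every input. The list contains $M_i$,
and hence the procedure catches $(b_i,x_i)$, for a set of indices in the
ultrafilter. This contradiction proves the claim and
Theorem~\ref{thm:main}.

\bigskip

\noindent{\bf Remark.} Hypothesis (V) was used only to bound $h(x)$ and to
count the fields, and GRH only to list them. For the curves
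$y^2=c\prod_i(x-e_i)$ of bounded degree and positive genus, with integers
$|c|,|e_i|\le H$, we can take $L_1=L$. The fields then lie in the maximal
pro-$2$ extension of $\Q$ unramified outside $R$. Its Galois group is
generated by $\nu+1$ elements, where $\nu$ is the number of prime factors
of $R$, so the number of fields is $2^{O(\nu)}=H^{o(1)}$. For these curves
and any fixed $\kappa$, the proof therefore finds all rational points with
$h(x)\le\kappa\log H$ in expected time $O(H^\varepsilon)$ under GRH alone.

%======================================================================

\section{The Generalized Fermat Equation}

We now prove Theorem~\ref{thm:gfe}. The condition on the signature is used
in the following lemma.

\begin{lem}\label{lem:cover}
Suppose that $\chi<1$ and that $p$, $q$, $r$ are not pairwise coprime. Then
there is a curve $Y/\Qbar$ of positive genus with a map $Y\to\PP^1$ that is
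a composite of cyclic covers of prime degrees dividing $pqr$, is unramified
outside $0$, $1$, $\infty$, and has ramification indices dividing $p$, $q$,
$r$ respectively above these points.
\end{lem}

\begin{proof}
Give $0$, $1$, $\infty$ the weights $p$, $q$, $r$. In general, consider a
projective line with finitely many weights $e_i\ge2$, such that
$\sigma=\sum(1-1/e_i)-2$ is positive and two of the weights share a prime
factor $\ell$. Take the cyclic cover of degree $\ell$ branched at these two
points. Divide their weights by $\ell$, dropping a weight that becomes $1$,
and pull back the other weights. This multiplies $\sigma$ by $\ell$. As
$\sigma>0$, there was a third weighted point, and it now has $\ell$
preimages of equal weight. So the step can be repeated indefinitely, and
the number of weighted points tends to infinity. All weights divide $pqr$,
so eventually four of them share a prime factor $\ell$. A cyclic cover of
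degree $\ell$ branched exactly at these four points has genus
$\ell-1\ge1$.
\end{proof}

Put $b=(A,B,C)$ and $H=\max(2,|b|)$. To a primitive solution of
\eqref{eqn:gfe} we attach the number $x=AX^p/(CZ^r)$. If $x=u/w$ in lowest
terms, then the three terms of \eqref{eqn:gfe} are $\lambda u$,
$\lambda(w-u)$ and $\lambda w$ for some integer $\lambda$. By primitivity,
$\lambda$ divides $ABC$. Once $ABC$ has been factored, the solutions with a
given $x$ can therefore be found in time $H^{o(1)}$. So it is enough to
show that, for each $\varepsilon$, finitely many procedures catch all the
pairs $(b,x)$. If this fails, we obtain sequences $b\in\sZ^3$ and
$x\in\sQ$ as in Section~\ref{S:main}, and $H\to\infty$ by the finiteness
theorem of \cite{DG}.

A prime that does not divide $ABC$ divides at most one of the three
unknowns. At such a prime, a positive valuation of $x$, $1-x$ or $1/x$ is a
multiple of $p$, $q$ or $r$ respectively. So (V) for $\PP^1$ and
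$E=\{0,1,\infty\}$, applied with the parameter $(1-\chi)/2$, gives
\[
h(x)\le\log|ABC|+\chi h(x)+\tfrac12(1-\chi)h(x)+O(1).
\]
Hence $x$ is moderate. As before, we may suppose that $x$ is transcendental
over $L=\Q(b)$.

Let $Y$ be the curve of Lemma~\ref{lem:cover}, with Jacobian $J$. Let $k$
be a number field that contains the $pqr$-th roots of unity and over which
the cyclic covers, their automorphisms, a point of $Y$ and the points of
$J[2]$ are all defined. Put $L_1=Lk$, let $K$ be the compositum of $k$ and
$\sQ$, and choose $P\in Y(\Omega)$ above $x$. Then $K(P)/K$ is a tower of
cyclic extensions of prime degrees dividing $pqr$.

The Galois closure of $Y\to\PP^1$ again has ramification indices dividing
$p$, $q$, $r$. By Beckmann's theorem (\cite{Be}, see also
\cite[Section 3]{DG}) there is an integer $c\ge 1$, depending only on the
cover, such that the fibre above $x$ is unramified at every prime not
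dividing $c$ at which the positive valuations of $x$, $1-x$, $1/x$ are
multiples of $p$, $q$, $r$. We enlarge $c$ so that it is divisible by
$2pqr$, by the discriminant of $k$ and by the primes of bad reduction of
$J$. Then $K(P)$ is unramified outside $R=c\,|ABC|$.

The point $P$ is generic over $\bar L$, and $\bar L(P)$ is a finite
extension of $\bar L(x)$. So the construction of the tower in
Section~\ref{S:main}, and its three properties, apply to $Y$ and $P$. The
only difference is that $M=K(P_m)$ is now reached from $K$ by a bounded
number of cyclic steps of prime degrees dividing $2pqr$.
Lemma~\ref{lem:list} lists all such fields in expected time $H^{o(1)}$, and
Proposition~\ref{prop:search} then catches $(b,x)$. This contradiction
completes the proof of Theorem~\ref{thm:gfe}.

\bigskip

\noindent{\bf Remark.} If $p$, $q$, $r$ are pairwise coprime, then the
triangle group is perfect, so the first cover cannot be cyclic.
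Proposition~\ref{prop:count} still shows that only $|ABC|^{o(1)}$ twists of
a given cover are needed, but we do not know how to list them in that time.

%======================================================================

\end{document}
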